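\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\adr}{\mathrm{adr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dif}{\mathrm{dif}}
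\newcommand{\bit}{\mathsf{bit}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\cls}[1]{\textup{\textsc{#1}}}

\title{Definitions and Interpolants in the Guarded and\\
Two-Variable Fragments: A Short Proof with Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The guarded fragment, GF, and the two-variable fragment, \FOt, have
neither Craig interpolation nor projective Beth definability. Whether
an interpolant or an explicit definition exists is therefore a
decision problem in its own right. Jung and Wolter proved that in GF
both problems are \cls{3ExpTime}-complete, and \cls{2ExpTime}-complete
for every fixed bound $c\geq3$ on the arity, and that in \FOt{} they
are \cls{2ExpTime}-hard and in \cls{coN2ExpTime}. We give a short,
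self-contained proof of their theorem. The upper bounds use only
atomic types, and all lower bounds come from one sentence that
describes a deterministic computation. The same sentence shows that
the \FOt{} problems are \cls{coN2ExpTime}-complete, as Jung and Wolter
conjectured.
\end{abstract}

\section{Introduction}

In first-order logic, every valid implication has an
\emph{interpolant}, an intermediate formula built from the symbols
that premise and conclusion share. Consequently, a relation that is
implicitly determined by some symbols has an \emph{explicit
definition} in terms of them. These facts are known as the Craig
interpolation property and the projective Beth definability property.
Both are lost in the guarded fragment, GF, and in the two-variable
fragment, \FOt; see~\cite{JW} for the history. In these logics, a
validity test does not tell us whether an interpolant or a definition
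exists.

Jung and Wolter~\cite{JW} gave algorithms and lower bounds for the two
existence problems. This article reproves their theorem by simpler
arguments. One of the simplifications also closes the gap that they
left for \FOt, so we state the result in a stronger form.

\begin{theorem}\label{thm:main}
(i) In GF, explicit definability and interpolant existence are
\cls{3ExpTime}-complete. For every fixed $c\geq3$, they are
\cls{2ExpTime}-complete on inputs whose symbols have arity at
most~$c$.

(ii) In \FOt, explicit definability and interpolant existence are
\cls{coN2ExpTime}-complete. The lower bound holds even for defining a
unary symbol in terms of all other symbols.
\end{theorem}

The main theorem of~\cite{JW} is this statement with the lower bound
in~(ii) weakened to \cls{2ExpTime}.

As in~\cite{JW}, we look for two models that cannot be told apart in a
signature $\tau$, and we record a class of indistinguishable tuples by
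its \emph{mosaic}, the set of types that it realizes. The proof
differs in three ways.

\medskip\noindent\emph{The upper bounds for GF.}
In~\cite{JW}, a mosaic mixes types over different sets of variables.
Mosaics are subject to saturation and compatibility conditions, which
are then traced along tree decompositions. We give each guarded tuple
its own mosaic of atomic types and treat the mosaics as additional
relations. Compatibility becomes isomorphism, and models are obtained
by gluing small structures in all possible ways. The bisimulation
consists of all partial isomorphisms that preserve $\tau$ and the
mosaics. Long tuples of free variables need no separate treatment.

\medskip\noindent\emph{The upper bound for \FOt.}
This part stays closest to~\cite{JW} and keeps its kings and pawns.
We select at the outset all elements that will be needed. One rule for
linking elements then replaces six cases, and neither copies of
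mosaics nor a reduction to binary symbols is required.

\medskip\noindent\emph{The lower bounds.}
The reductions in~\cite{JW} encode computation trees of alternating
machines, using three counters and markers that carry tape symbols
between configurations. We let an element name one cell in the
space-time diagram of a deterministic computation. Indistinguishable
elements share the work of checking the cell's coordinates, one bit
each. One core sentence, one soundness lemma, and one model serve all
three lower bounds.

\section{Related Work}

The approach through joint consistency goes back to
Robinson~\cite{Rob}. Mosaics were used to decide interpolant existence
in~\cite{AJMOW,JW}. From~\cite{JW} we also take the idea of kings
relative to a mosaic and the sets of admissible links between pawns.
Two ideas in the lower bounds come from there as well: a triangle
forces many indistinguishable elements with different counter values,
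and unary symbols can be hidden in binary links to the defined symbol.

Several other ingredients are classical. Kings were used for \FOt{}
satisfiability by Gr\"adel, Kolaitis, and Vardi~\cite{GKV}. Closed
sets of atomic types as certificates for GF, and counters indexed by
tuples over two elements, appear in Gr\"adel~\cite{Gra};
see~\cite{Fiuk} for a recent account of the former. Our gluing
construction is free amalgamation in the style of
Fra\"iss\'e~\cite{Hod}, and our algorithm for GF is a type
elimination~\cite{Pratt}. Checking a deterministic computation by
recursion on cell coordinates is how Chandra, Kozen, and
Stockmeyer~\cite{CKS} simulate time by alternating space. Counters
whose bits are addressed by smaller counters go back to
Stockmeyer~\cite{Sto}.

Kurucz, Wolter, and Zakharyaschev~\cite{KWZ} showed that
\cls{2ExpTime}-hardness for \FOt{} holds without equality. Their
survey~\cite{Survey} lists the bounds of~\cite{JW}, including the gap
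for \FOt, and we know of no earlier work that closes it. The
construction of interpolants, which we do not address, is studied for
hybrid modal logics in~\cite{JKW}.

\section{Preliminaries}

Signatures are finite and relational, and equality is always
available. We allow nullary symbols; every partial isomorphism, even
the empty one, has to preserve them. We write $\sig(\varphi)$ for the
set of symbols in $\varphi$ and $[\ba]$ for the set of entries of a
tuple $\ba$. A tuple always lies in a single structure and may have
repeated entries. In particular, this applies to \emph{pairs}. The
\emph{$\tau$-type} of a $k$-tuple is the set of literals over
$\tau\cup\{=\}$ in the variables $x_1,\dots,x_k$ that it satisfies.

The formulas of GF are generated from atoms by Boolean connectives and
by quantifications $\exists\by\,(\alpha\wedge\psi)$, where the
\emph{guard} $\alpha$ is an atom containing $\by$ and all free
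variables of $\psi$. The formulas of \FOt{} use only the variables $x$
and $y$, but symbols of any arity. We treat $\forall$ as an
abbreviation. Throughout, $\Lc$ is GF or \FOt, and $\Lc(\tau)$ is the
set of its formulas over $\tau$. We write
$\ba\equiv_{\Lc,\tau}\bb$, or just $\ba\equiv\bb$, if $\ba$ and $\bb$
satisfy the same $\Lc(\tau)$-formulas in their respective structures.

A set of elements is \emph{$\tau$-guarded} if it has at most one
element or is contained in $[\ba]$ for a true atom $R(\ba)$ with
$R\in\tau$. A \emph{GF$(\tau)$-bisimulation} from $\A$ to $\B$ is a
set $I$ of finite partial $\tau$-isomorphisms with the following
property: for every $p\in I$ and every $\tau$-guarded set $X$ in $\A$,
some $q\in I$ is defined on all of $X$ and agrees with $p$ on
$X\cap\dom(p)$; and the same holds for the inverse maps.

An \emph{$\FOt(\tau)$-bisimulation} is an equivalence relation
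$\approx$ on the elements of one structure, or of two disjoint
structures, such that
\begin{itemize}
\item[(F)] if $a\approx a'$, then for every pair $(a,b)$ there is a
pair $(a',b')$ of the same $\tau$-type with $b\approx b'$.
\end{itemize}
The following facts are standard~\cite{ABN,GO}.

\begin{lemma}\label{lem:bisim}
\begin{enumerate}
\item[(a)] If $p$ belongs to a GF$(\tau)$-bisimulation, then
$\ba\equiv_{\mathrm{GF},\tau}p(\ba)$ for every tuple $\ba$ in
$\dom(p)$.
\item[(b)] Two pairs of the same $\tau$-type that are related
componentwise by an $\FOt(\tau)$-bisimulation satisfy the same
$\FOt(\tau)$-formulas.
\item[(c)] Let $\ba\bb$ and $\ba'$ be tuples in $\omega$-saturated
structures with $\ba\equiv_{\Lc,\tau}\ba'$. Assume that $[\ba\bb]$ is
$\tau$-guarded if $\Lc$ is GF, and that $\ba\bb$ has length at most
two if $\Lc$ is \FOt. Then $\ba\bb\equiv_{\Lc,\tau}\ba'\bb'$ for some
$\bb'$.
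\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are inductions on formulas, in which the definition
of a bisimulation is exactly the quantifier step. For (c) in GF, we
may extend $\bb$ and delete repetitions, so that $\ba\bb$ lists the
elements of a true atom $\alpha$ over $\tau\cup\{=\}$. For every
$\psi\in\Lc(\tau)$ true of $\ba\bb$, the formula
$\exists\by\,(\alpha\wedge\psi)$ is true of $\ba$ and hence of $\ba'$.
By saturation, a single $\bb'$ works for all $\psi$. For \FOt, argue
in the same way without $\alpha$.
\end{proof}

\section{Interpolants and Explicit Definitions}

An \emph{$\Lc$-interpolant} for $\Lc$-formulas
$\varphi(\bx),\psi(\bx)$ is an $\Lc$-formula $\chi(\bx)$ over
$\sig(\varphi)\cap\sig(\psi)$ with $\varphi\models\chi$ and
$\chi\models\psi$. An \emph{explicit $\Lc(\tau)$-definition} of an
$\Lc$-formula $\theta(\bx)$ under an $\Lc$-sentence $\varphi$ is an
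$\Lc(\tau)$-formula $\chi(\bx)$ with
$\varphi\models\forall\bx\,(\theta\leftrightarrow\chi)$.
\emph{Interpolant existence} and \emph{explicit definability} ask
whether such a $\chi$ exists, given $\varphi,\psi$ or
$\varphi,\theta,\tau$, respectively.

Call $\varphi_1(\bx),\varphi_2(\bx)$ \emph{jointly
$\Lc(\tau)$-consistent} if there are $\A_1\models\varphi_1(\ba_1)$ and
$\A_2\models\varphi_2(\ba_2)$ with $\ba_1\equiv_{\Lc,\tau}\ba_2$. As
every structure has an $\omega$-saturated elementary
extension~\cite{Hod}, we can then take $\A_1$ and $\A_2$ to be
$\omega$-saturated and disjoint.

\begin{lemma}\label{lem:joint}
The following conditions are equivalent:
\begin{enumerate}
\item no $\Lc(\tau)$-formula $\chi(\bx)$ satisfies
$\varphi_1\models\chi$ and $\chi\models\neg\varphi_2$;
\item $\varphi_1,\varphi_2$ are jointly $\Lc(\tau)$-consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a $\chi$ would distinguish $\ba_1$ from $\ba_2$, so 2 implies~1.
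Assume~1. By compactness, some tuple $\ba_2$ satisfies $\varphi_2$ and
all $\Lc(\tau)$-consequences of $\varphi_1$. Every
$\Lc(\tau)$-formula true of $\ba_2$ is then consistent with
$\varphi_1$. By compactness again, some $\ba_1$ satisfies $\varphi_1$
and all these formulas.
\end{proof}

Thus $\varphi,\psi$ have no interpolant iff $\varphi,\neg\psi$ are
jointly consistent over their shared signature, and $\theta$ has no
explicit definition iff $\varphi\wedge\theta$ and
$\varphi\wedge\neg\theta$ are jointly $\Lc(\tau)$-consistent. So it
suffices to prove the upper bounds for joint consistency.

We prove the lower bounds for explicit definability with
$\tau\subseteq\sig(\varphi)$. They carry over to interpolant
existence: if $\varphi',\theta'$ arise by renaming all symbols outside
$\tau$ to fresh ones, then the explicit definitions of $\theta$ are
exactly the interpolants for $\varphi\wedge\theta$ and
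$\varphi'\rightarrow\theta'$.

For the upper bounds we name subformulas, as in the usual normal
forms~\cite{GKV,Gra}. For each subformula $\eta=\exists\by\,\gamma$ of
$\varphi_1$ or $\varphi_2$, with free variables $\bx_\eta$, take a
fresh symbol $R_\eta$. Let $\sigma$ consist of these symbols, those of
$\varphi_1$ and $\varphi_2$, and $\tau$. We write $\tp(\ba)$ for the
$\sigma$-type of $\ba$. Let $\psi^\circ$ result from $\psi$ by
replacing each outermost quantified subformula $\eta$ with
$R_\eta(\bx_\eta)$. A structure is \emph{proper} if it satisfies, for
all $\eta$,
\begin{align*}
&\forall\bx_\eta\by\,(\gamma^\circ\rightarrow R_\eta(\bx_\eta)),
  \tag{$\forall_\eta$}\\
&\forall\bx_\eta\,(R_\eta(\bx_\eta)\rightarrow\exists\by\,\gamma^\circ).
  \tag{$\exists_\eta$}
\end{align*}
Every structure for the original symbols has a proper expansion. By
induction on subformulas, $\varphi_i$ is equivalent in proper
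structures to the quantifier-free formula $\varphi_i^\circ$.

\section{Deciding Joint GF$(\tau)$-Consistency}

This section establishes Theorem~\ref{thm:main}\,(i).

\subsection{Upper Bounds}

Let $\varphi_1(\bx),\varphi_2(\bx),\tau$ be given. Let $w$ be the
maximum of $2$, the length of $\bx$, and the arities in $\sigma$. A
\emph{type} is the $\sigma$-type of a tuple of length at most $w$,
possibly empty. For $\ba=a_1\dots a_k$ and
$f\colon\{1,\dots,m\}\to\{1,\dots,k\}$ with $k,m\leq w$, put
$\ba f=a_{f(1)}\dots a_{f(m)}$. The type of $\ba f$ depends only on
$t=\tp(\ba)$ and $f$, and we denote it by $tf$.

To store mosaics in a structure, take a new $k$-ary symbol $C_t$ for
each type $t$ of length $k$, and put
\[
\mu(\ba)=\{t\mid C_t(\ba)\text{ holds}\}.
\]
Let $\sigma^+$ and $\tau^+$ be $\sigma$ and $\tau$ extended by all
$C_t$. A \emph{tile} is a $\sigma^+$-structure with at most $w$
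elements that satisfies all $(\forall_\eta)$ and, for all tuples $\ba$
of length at most $w$:
\begin{itemize}
\item[(T1)] if $[\ba]$ is $\tau$-guarded, then
$\mu(\ba)\neq\emptyset$;
\item[(T2)] if $\mu(\ba)\neq\emptyset$, then $\tp(\ba)\in\mu(\ba)$,
all members of $\mu(\ba)$ contain the same $\tau$-type, and
$\mu(\ba f)=\{tf\mid t\in\mu(\ba)\}$ for all $f$.
\end{itemize}
We identify isomorphic tiles. Condition (T2) has the following
immediate consequence.
\begin{itemize}
\item[(D)] If $\ba,\ba'$ are tuples in tiles and
$\mu(\ba)=\mu(\ba')\neq\emptyset$, then $\ba\mapsto\ba'$ is a partial
$\tau^+$-isomorphism. If also $\tp(\ba)=\tp(\ba')$, then it is a
partial $\sigma^+$-isomorphism.
\end{itemize}
A set $\Tc$ of tiles is \emph{closed} if, for every tuple $\ba$ in a
tile of $\Tc$:
\begin{itemize}
\item[(C1)] if $R_\eta(\ba)$ holds, where $\eta=\exists\by\,\gamma$,
then some tile of $\Tc$ contains a tuple $\ba'\bb'$ satisfying
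$\gamma^\circ$ such that $\ba'\mapsto\ba$ is a partial
$\sigma^+$-isomorphism;
\item[(C2)] if $t\in\mu(\ba)$, then some tile of $\Tc$ contains a
tuple $\ba'$ with $\tp(\ba')=t$ and $\mu(\ba')=\mu(\ba)$.
\end{itemize}

\begin{lemma}\label{lem:tiles}
The formulas $\varphi_1,\varphi_2$ are jointly GF$(\tau)$-consistent
iff some closed set contains tiles
$\T_1\models\varphi_1^\circ(\ba_1)$ and
$\T_2\models\varphi_2^\circ(\ba_2)$ such that $\ba_1\mapsto\ba_2$ is a
partial $\tau^+$-isomorphism.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Take proper, $\omega$-saturated
$\A_i\models\varphi_i(\ba_i)$ with $\ba_1\equiv\ba_2$. Interpret the
$C_t$ so that
\[
\mu(\ba)=\{\tp(\ba')\mid \ba'\text{ in $\A_1$ or $\A_2$},\
\ba'\equiv\ba\}
\]
if $[\ba]$ is $\tau$-guarded, and $\mu(\ba)=\emptyset$ otherwise. By
Lemma~\ref{lem:bisim}(c), a tuple equivalent to a $\tau$-guarded tuple
is itself $\tau$-guarded. So equivalent tuples have the same mosaic,
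and $\ba_1\mapsto\ba_2$ is a partial $\tau^+$-isomorphism.

The only part of (T1) and (T2) that needs an argument is
$\mu(\ba f)\subseteq\{tf\mid t\in\mu(\ba)\}$. Let $\bc\equiv\ba f$.
Since $[\ba]$ is $\tau$-guarded, Lemma~\ref{lem:bisim}(c) gives $\ba'$
with $(\ba f)\ba\equiv\bc\ba'$. Then $\ba'\equiv\ba$ and
$\bc=\ba'f$, as needed. Hence the substructures of $\A_1$ and $\A_2$
with at most $w$ elements are tiles. They form a closed set: (C1)
follows from $(\exists_\eta)$ and (C2) from the definition of $\mu$.

\smallskip
$(\Leftarrow)$ Let $\Tc$ be the closed set. We build $\B_i$ from
$\T_i$ in $\omega$ rounds. In each round, consider every $\T\in\Tc$
and every partial $\sigma^+$-isomorphism $g$ from $\T$ to the current
structure. Attach a fresh copy of $\T$, identifying each
$a\in\dom(g)$ with $g(a)$. Every atom added with a copy contains a
fresh element of that copy. So the current structure and all attached
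copies remain induced substructures. In the limit $\B_i$:
\begin{enumerate}
\item[(i)] every element and every true atom lies in an embedded tile
of $\Tc$;
\item[(ii)] every partial $\sigma^+$-isomorphism from a tile of $\Tc$
to $\B_i$ extends to an embedding.
\end{enumerate}
A tuple that satisfies $\gamma^\circ$ satisfies its guard and so lies
in a tile. Thus $\B_i$ satisfies $(\forall_\eta)$. It satisfies
$(\exists_\eta)$ by (i), (C1), and (ii). Hence $\B_i$ is proper and
$\B_i\models\varphi_i(\ba_i)$.

By Lemma~\ref{lem:bisim}(a), it remains to show that the finite
partial $\tau^+$-isomorphisms from $\B_1$ to $\B_2$ form a
GF$(\tau)$-bisimulation. Let $p$ be one of them and let $X$ be
$\tau$-guarded in $\B_1$. List $X$ without repetition as $\ba\bb$,
where $[\ba]=X\cap\dom(p)$. By (i), $X$ is a $\tau$-guarded set of an
embedded tile. So $\mu(\ba\bb)\neq\emptyset$, and
$\mu(p(\ba))=\mu(\ba)$ consists of the restrictions of the types in
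$\mu(\ba\bb)$ to the positions of $\ba$.

In particular, $p(\ba)$ satisfies some $C_t$ and therefore lies in a
tile. By (T2), its type belongs to $\mu(p(\ba))$, so it is the
restriction of a type in $\mu(\ba\bb)$. Now (C2) gives a tile
$\T\in\Tc$ with a tuple $\ba'\bb'$ such that
\[
\tp(\ba')=\tp(p(\ba))\qquad\text{and}\qquad
\mu(\ba'\bb')=\mu(\ba\bb).
\]
Then also $\mu(\ba')=\mu(\ba)=\mu(p(\ba))$. By (D) and (ii), the map
$\ba'\mapsto p(\ba)$ extends to an embedding $h$ of $\T$ into $\B_2$.
By (D) again, $\ba\bb\mapsto p(\ba)h(\bb')$ is a partial
$\tau^+$-isomorphism, as required. The other direction is symmetric.
\end{proof}

To decide the condition in Lemma~\ref{lem:tiles}, start with all tiles
and repeatedly delete a tile for which (C1) or (C2) fails in the
remaining set. No member of a closed set is ever deleted, so we end
with the largest closed set, which we search for $\T_1$ and $\T_2$.

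If $r\geq2$ bounds the arities in $\sigma$, then there are at most
$s=(w+1)2^{(|\sigma|+1)w^r}$ types. A tile is described by one type
and at most $(w+1)^w$ sets of types. So there are at most
$s\cdot2^{s(w+1)^w}$ tiles, and the running time is polynomial in this
bound. In general, $s$ is doubly exponential, which gives
\cls{3ExpTime}. If the input has arities at most $c$, then we can take
$r=c$, because the free variables of each $\eta$ occur in its guard.
Then $s$ is singly exponential, however long $\bx$ is, and we obtain
\cls{2ExpTime}.

\subsection{Lower Bounds}\label{sec:lower}

A \emph{cellular automaton} $\Cc$ consists of a finite set $\Gamma$,
maps $f\colon\Gamma^3\to\Gamma$ and $\iota\colon\{0,1\}^2\to\Gamma$,
and a letter $c_+\in\Gamma$. Given $\ell\geq1$, put $N=2^\ell$ and
$M=2^N$. For $W\subseteq\ZZ_M$, the letter at time $t$ in cell
$s\in\ZZ_M$ is defined by
\[
c_W(0,s)=\iota(s{=}0,\ s{\in}W),\qquad
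c_W(t+1,s)=f\big(c_W(t,s-1),c_W(t,s),c_W(t,s+1)\big),
\]
where the arguments of $\iota$ are truth values. We say that $\Cc$
\emph{accepts} $W$ if $c_W(M-1,0)=c_+$.

\begin{lemma}\label{lem:ca}
Let the input be $\Cc$ and a number $n$ in unary. Deciding whether
$\Cc$ accepts $\emptyset$ is \cls{2ExpTime}-hard for $\ell=n$ and
\cls{3ExpTime}-hard for $\ell=2^n$. Deciding whether $\Cc$ accepts
some $W$ is \cls{N2ExpTime}-hard for $\ell=n$.
\end{lemma}

\begin{proof}
This is the usual computation table. Fix a machine with the relevant
time bound. Given a word $u$, construct a deterministic one-tape
machine that writes $u$ and simulates the fixed machine, reading
nondeterministic choices, if any, from an extra track of bits. On
acceptance it returns to cell $0$ and idles there in a special state
on a fixed symbol; this cell content is $c_+$. Let $\Gamma$ be the set
of cell contents, including head and state, and let $f$ be the local
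update rule. Let $\iota$ put the head on cell $0$ and $W$ on the extra
track of an otherwise blank tape. For a suitable $n$ polynomial in
$|u|$, the machine finishes in fewer than $M/2$ steps, so it never
goes around the cyclic tape.
\end{proof}

\subsubsection{Bounded Arity}

We construct a sentence for arbitrary $\ell$, of size polynomial in
$\ell$ and $\Cc$. An element will name a point $(t,s)$ by two $N$-bit
numbers that are visible in $\tau$. The element checks just one bit of
these numbers, selected by a pointer that is not visible in $\tau$. A
triangle will force equivalent elements with all $N$ pointers to
exist.

The signature $\tau$ consists of unary symbols $X$, $Z$, $T_c$
($c\in\Gamma$), $Q_i$ ($i<\ell$) and binary symbols
$E,R,U,V,S_{-1},S_0,S_1$. Outside $\tau$, we use unary symbols $A$ and
$P_i$ ($i<\ell$) and a ternary symbol $G$. Read as bits, the $P_i(x)$
define the \emph{pointer} $\ptr(x)<N$, and the $Q_i(x)$ define the
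\emph{address} $\adr(x)<N$. For $K\in\{U,V\}$, let $\val_K(x)<M$ be
the number whose $j$th bit is $1$ iff $x$ has a $K$-successor with
address $j$. The element $x$ names the point $(\val_U(x),\val_V(x))$.

Pointers and addresses are compared by the following formulas, where
addition is modulo $N$:
\begin{align*}
\ptr(y)=\ptr(x)&:\quad \textstyle\bigwedge_i(P_i(x)\leftrightarrow P_i(y)),\\
\adr(y)=\ptr(x)&:\quad \textstyle\bigwedge_i(P_i(x)\leftrightarrow Q_i(y)),\\
\adr(y)<\ptr(x)&:\quad \textstyle\bigvee_i\big(P_i(x)\wedge\neg Q_i(y)\wedge
   \bigwedge_{k>i}(P_k(x)\leftrightarrow Q_k(y))\big),\\
\ptr(y)=\ptr(x)+1&:\quad \textstyle\bigwedge_i\big((P_i(x)\leftrightarrow P_i(y))
   \leftrightarrow\bigvee_{k<i}\neg P_k(x)\big).
\end{align*}
We write $\langle K\rangle\psi(x)$ for
$\exists y\,(K(x,y)\wedge\psi(y))$, and we obtain $\psi(y)$ from
$\psi(x)$ by swapping $x$ and $y$. For $K\in\{U,V\}$, put
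\begin{align*}
\bit_K(x)&=\exists y\,(K(x,y)\wedge\adr(y)=\ptr(x)),&
\step^0_K(x,y)&=(\bit_K(x)\leftrightarrow\bit_K(y)),\\
\low_K(x)&=\exists y\,(K(x,y)\wedge\adr(y)<\ptr(x)),&
\step^{-1}_K(x,y)&=(\step^0_K(x,y)\leftrightarrow\low_K(x)),\\
\zero_K(x)&=\neg\exists y\,K(x,y),&
\step^{1}_K(x,y)&=(\step^0_K(x,y)\leftrightarrow\low_K(y)).
\end{align*}
Subtracting $1$ modulo $M$ leaves bit $j$ unchanged iff some lower bit
is $1$. Hence, for $d\in\{-1,0,1\}$:
\begin{itemize}
\item[$(*)$] If $\ptr(x)=\ptr(y)=j$, then $\step^d_K(x,y)$ expresses a
condition on $j$, $u=\val_K(x)$, and $v=\val_K(y)$. This condition
holds for all $j<N$ iff $v=u+d$ modulo $M$.
\end{itemize}
Let $\init_c(x)$ be the Boolean combination of $\zero_V(x)$ and $Z(x)$
stating that $\iota$ maps their truth values to $c$. The \emph{core}
$\varphi_0$ is the conjunction of the universal closures of the
following formulas, for all $K\in\{E,S_{-1},S_0,S_1\}$,
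$d\in\{-1,0,1\}$, and $c\in\Gamma$:
\begin{align}
A(x)&\rightarrow X(x),\label{ax:AX}\\
X(x)&\rightarrow\big(A(x)\leftrightarrow
  \langle E\rangle\langle R\rangle\langle E\rangle A(x)\big),\label{ax:walk}\\
R(x,y)&\rightarrow\langle E\rangle A(y)\vee\ptr(y)=\ptr(x)+1,\label{ax:inc}\\
K(x,y)&\rightarrow\ptr(y)=\ptr(x),\label{ax:keep}\\
S_d(x,y)&\rightarrow\step^{-1}_U(x,y)\wedge\step^d_V(x,y),\label{ax:step}\\
X(x)&\rightarrow T_{c_+}(x)\wedge\bit_U(x)\wedge\zero_V(x),\label{ax:root}\\
T_c(x)&\rightarrow\big(\zero_U(x)\wedge\init_c(x)\big)\vee
  \Big(\neg\zero_U(x)\wedge\!\!\bigvee_{f(c_{-1},c_0,c_1)=c}\
  \bigwedge_{d}\langle S_d\rangle T_{c_d}(x)\Big).\label{ax:cell}
\end{align}
The core belongs to both GF and \FOt. The GF-sentence $\varphi$ adds
to it the universal closures of
\begin{align}
A(x)&\rightarrow\exists yz\,(G(x,y,z)\wedge E(x,y)\wedge R(y,z)\wedge E(z,x)),
  \label{ax:tri}\\
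Z(x)&\rightarrow\bot.\label{ax:det}
\end{align}

We first show how models of the core yield an accepting computation.
Call an equivalence relation $\sim$ on the elements of two disjoint
structures \emph{stable} if, whenever $x\sim x'$, the two elements
agree on the unary symbols of $\tau$ and, for each binary $K\in\tau$,
every $K$-successor of $x$ is related to some $K$-successor of $x'$.
Then $\val_U$ and $\val_V$ are constant on each class. An element is
\emph{covered} if all $N$ pointers occur in its class.

\begin{lemma}\label{lem:sound}
Let $\sim$ be a stable relation on models $\A_1,\A_2$ of $\varphi_0$,
and let $a\sim b$, where $\A_1\models A(a)$ and
$\A_2\models\neg A(b)$. Let $W\subseteq\ZZ_M$ and assume that
\begin{enumerate}
\item[(a)] some walk along $E,R,E$ leads from $a$ back to $a$, and
\item[(b)] a covered element $x$ of $\A_2$ satisfies $Z$ iff
$\val_V(x)\in W$.
\end{enumerate}
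Then $\Cc$ accepts $W$.
\end{lemma}

\begin{proof}
By \eqref{ax:AX}, the whole class of $a$ satisfies $X$. Let $x\sim a$
be outside $A$. By (a) and stability, there are $y,y'$, and
$x'\sim a$ with $E(x,y)$, $R(y,y')$, and $E(y',x')$. By
\eqref{ax:walk}, $\langle E\rangle A(y')$ is false. So $x'$ is again
outside $A$, and $\ptr(x')=\ptr(x)+1$ by \eqref{ax:inc} and
\eqref{ax:keep}. Iterating from $x=b$ shows that $b$ is covered. By
\eqref{ax:root}, $b$ therefore names $(M-1,0)$ and satisfies
$T_{c_+}$.

Next, let $x$ be covered and name $(t,s)$, and let $S_d(x,y)$ hold.
For each $j<N$, choose $x_j\sim x$ with pointer $j$ and an
$S_d$-successor $y_j\sim y$ of $x_j$. By \eqref{ax:keep}, $y_j$ has
pointer $j$, so $y$ is covered. By \eqref{ax:step} at the pairs
$(x_j,y_j)$ and by $(*)$, $y$ names $(t-1,s+d)$ modulo $M$.

It follows from \eqref{ax:cell}, by induction on $t$, that
$c=c_W(t,s)$ whenever a covered element of $\A_2$ names $(t,s)$ and
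satisfies $T_c$. The case $t=0$ uses (b), and the induction step uses
the preceding paragraph. For $b$, we obtain $c_+=c_W(M-1,0)$.
\end{proof}

For the converse, we define a structure $\B_W$ for each
$W\subseteq\ZZ_M$. We start from a \emph{base} $\tau$-structure. Its
points are all $(t,s)$ with $0\leq t,s<M$, a point $q_j$ with address
$j$ for each $j<N$, and two more points $o_1,o_2$. Put $o=(M-1,0)$.
Apart from the addresses of the $q_j$, exactly the following atoms
hold:
\begin{itemize}
\item $X(o)$, $E(o,o_1)$, $R(o_1,o_2)$, and $E(o_2,o)$;
\item $U((t,s),q_j)$ if bit $j$ of $t$ is $1$, and $V((t,s),q_j)$ if
bit $j$ of $s$ is $1$;
\item $S_d((t,s),(t-1,s+d))$ for $t>0$, and $T_c((t,s))$ for
$c=c_W(t,s)$;
\item $Z(g)$ for every point $g$ with $\val_V(g)\in W$.
\end{itemize}
The structure $\B_W$ has one \emph{layer} for each
$k\in\ZZ\cup\{\infty\}$. Layer $k$ is a copy of the base, and we say
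that its element $(g,k)$ lies \emph{over} $g$. The only change is that
the $R$-edge from $(o_1,k)$ leads to $(o_2,k+1)$, where
$\infty+1=\infty$. All pointers in layer $k\in\ZZ$ are $k\bmod N$, and
those in layer $\infty$ are $0$. Finally, $A$ holds only of
$(o,\infty)$, and $G$ holds only of the triple over $o,o_1,o_2$ in
layer $\infty$.

Call two elements \emph{adjacent} if a binary symbol of $\tau$ joins
them in either direction. By construction, an element is equal or
adjacent to at most one element over any given point, and
\begin{itemize}
\item[$(**)$] if $x,x'$ lie over the same point and $y$ is equal or
adjacent to $x$, then there is a $y'$ over the same point as $y$ such
that $(x,y)$ and $(x',y')$ have the same $\tau$-type.
\end{itemize}

\begin{lemma}\label{lem:complete}
If $\Cc$ accepts $W$, then $\B_W$ satisfies $\varphi_0$ and
\eqref{ax:tri}. The set $I$ of partial $\tau$-isomorphisms between
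$\tau$-guarded sets that keep each element over its point is a
GF$(\tau)$-bisimulation from $\B_W$ to itself, and it contains
$(o,\infty)\mapsto(o,0)$.
\end{lemma}

\begin{proof}
The only walk along $E,R,E$ from $(o,k)$ ends in $(o,k+1)$. This gives
\eqref{ax:walk}. An $R$-edge increments the pointer unless it ends in
$(o_2,\infty)$, which satisfies $\langle E\rangle A$, and all other
edges stay in their layer. This gives \eqref{ax:inc} and
\eqref{ax:keep}. The elements over $(t,s)$ name $(t,s)$. So
\eqref{ax:step} follows from $(*)$, \eqref{ax:root} from acceptance,
and \eqref{ax:cell} from the definition of $c_W$. Axioms \eqref{ax:AX}
and \eqref{ax:tri} hold by the choice of $A$ and $G$.

Let $p\in I$ and let $Y$ be $\tau$-guarded. If $Y\subseteq\dom(p)$,
use $p$ itself. If $Y\cap\dom(p)=\emptyset$, use the identity on $Y$.
Otherwise, $Y$ consists of some $x\in\dom(p)$ and an adjacent
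$y\notin\dom(p)$, and we apply $(**)$ with $x'=p(x)$. The set $I$ is
closed under inverses, so this suffices.
\end{proof}

We conclude that $\Cc$ accepts $\emptyset$ iff $\varphi\wedge A(x)$
and $\varphi\wedge\neg A(x)$ are jointly GF$(\tau)$-consistent. From
left to right, use $\B_\emptyset$ and Lemma~\ref{lem:bisim}(a). From
right to left, take $\omega$-saturated models. The relation $\equiv$
on their elements is stable by Lemma~\ref{lem:bisim}(c), and
\eqref{ax:tri} and \eqref{ax:det} give assumptions (a) and (b) of
Lemma~\ref{lem:sound} for $W=\emptyset$. Now take $\ell=n$. All
arities are at most three, and deterministic time classes are closed
under complement, so explicit definability is \cls{2ExpTime}-hard for
every bound $c\geq3$.

\subsubsection{General Case}

Let $\ell=2^n$. The sentence $\varphi$ is now exponentially long, but
only because of the four comparison formulas. We compress it to a
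GF-sentence $\varphi^*$ of polynomial size.

Give every relation symbol two more argument places and fill them with
new variables $\bz=z_0z_1$. These are universally quantified in each
axiom, together with the variables of its premise. All guards are
relational atoms, so they remain guards. Represent an index $i<2^n$ in
binary by an $n$-tuple $\bi$ over $\{z_0,z_1\}$, and replace $P_i(x)$
and $Q_i(x)$ by atoms $P(x,\bi,\bz)$ and $Q(x,\bi,\bz)$. Let $\tau^*$
be the resulting version of $\tau$. To quantify over indices, take a
symbol $J\notin\tau^*$. For every binary $K\in\tau$, add the universal
closures of
\begin{equation}\label{ax:J}
\begin{aligned}
K(x,y,\bz)&\rightarrow z_0\neq z_1\wedge J(x,y,z_0,\dots,z_0,\bz),\\
J(x,y,\bu,\bz)&\rightarrow\textstyle\bigwedge_{m=1}^{2n}
 \big((u_m=z_0\vee u_m=z_1)\wedge J(x,y,\bu[m{:=}z_1],\bz)\big),
\end{aligned}
\end{equation}
where $\bu=u_1\dots u_{2n}$, and $\bu[m{:=}z_1]$ has $z_1$ in place of
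$u_m$. Whenever $K(x,y,\bz)$ holds, $J(x,y,\bu,\bz)$ then holds
exactly for $\bu\in\{z_0,z_1\}^{2n}$.

In $\varphi$, each comparison of $x$ with $y$ occurs under a guard
$K(x,y)$. So we can replace an outer $\bigwedge_i$ and an inner
$\bigwedge_{k>i}$ by
\[
\forall\bi\,\big(J(x,y,\bi,\bi,\bz)\rightarrow\cdots\big)
\qquad\text{and}\qquad
\forall\bk\,\big(J(x,y,\bi,\bk,\bz)\rightarrow(\bk>\bi\rightarrow\cdots)\big),
\]
and treat the disjunctions dually. Here $\bk>\bi$ stands for
$\bigvee_m(k_m=z_1\wedge i_m=z_0\wedge\bigwedge_{h>m}k_h=i_h)$. This
defines $\varphi^*$.

Let $\A$ satisfy \eqref{ax:J} and let $\be=e_0e_1$ with
$e_0\neq e_1$. Fixing $\bz=\be$ in all atoms gives a structure for the
signature of $\varphi$ on the same domain, the \emph{slice} of $\A$ at
$\be$. By construction, the translated axioms hold for $\bz=\be$ iff
the slice satisfies $\varphi$. We claim that $\Cc$ accepts $\emptyset$
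iff $\varphi^*\wedge A(x,\bz)$ and $\varphi^*\wedge\neg A(x,\bz)$ are
jointly GF$(\tau^*)$-consistent.

\smallskip
$(\Rightarrow)$ Add two new elements $\be=e_0e_1$ to $\B_\emptyset$
and translate its atoms, with $\be$ in place of $\bz$. Add
$J(x,y,\bu,\be)$ for all $x,y$ and all $\bu\in\{e_0,e_1\}^{2n}$, and
no other atoms. The slice at $\be$ is $\B_\emptyset$ with two elements
that occur in no atom, and for $\bz\neq\be$ all axioms hold vacuously.
So we have a model of $\varphi^*$. Removing $e_0,e_1$ from a
$\tau^*$-guarded set leaves a $\tau$-guarded set of $\B_\emptyset$.
Hence the maps in $I$, extended by the identity on $\be$, form a
GF$(\tau^*)$-bisimulation, and $(o,\infty)\be\equiv(o,0)\be$.

\smallskip
$(\Leftarrow)$ Let $\A_1,\A_2$ be $\omega$-saturated models of
$\varphi^*$ with $\A_1\models A(a,\be_1)$,
$\A_2\models\neg A(b,\be_2)$, and $a\be_1\equiv b\be_2$. The entries
of $\be_1$ are distinct by \eqref{ax:tri} and \eqref{ax:J}, and hence
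so are those of $\be_2$. The slices at $\be_1$ and $\be_2$ are thus
models of $\varphi$. For $x$ in $\A_i$ and $x'$ in $\A_j$, put
$x\sim x'$ if $x\be_i\equiv x'\be_j$. By Lemma~\ref{lem:bisim}(c),
$\sim$ is stable on the slices. Lemma~\ref{lem:sound} applies with
$W=\emptyset$, as before.

\smallskip
By Lemma~\ref{lem:ca}, explicit definability in GF is
\cls{3ExpTime}-hard.

\section{Deciding Joint $\FOt(\tau)$-Consistency}

This section establishes Theorem~\ref{thm:main}\,(ii).

\subsection{Upper Bound}

By Lemma~\ref{lem:bisim}(c), equivalent tuples in $\omega$-saturated
models can be extended to equivalent pairs. So we may regard the input
as formulas $\varphi_1(x,y)$ and $\varphi_2(x,y)$.

\begin{theorem}\label{thm:small}
If $\varphi_1,\varphi_2$ are jointly $\FOt(\tau)$-consistent, then
there are proper structures $\B_i\models\varphi_i^\circ(\bb_i)$ with
at most doubly exponentially many elements such that $\bb_1$ and
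$\bb_2$ have the same $\tau$-type and are related componentwise by an
$\FOt(\tau)$-bisimulation.
\end{theorem}

The converse holds by Lemma~\ref{lem:bisim}(b). Joint consistency is
therefore in \cls{N2ExpTime}: guess the types of all pairs in $\B_1$
and $\B_2$, the pairs $\bb_i$, and the bisimulation, and check them in
time polynomial in the guess. Atoms with more than two distinct
elements do not affect \FOt-formulas, and we take them to be false.

To prove Theorem~\ref{thm:small}, take disjoint, proper,
$\omega$-saturated $\A_i\models\varphi_i(\ba_i)$ with
$\ba_1\equiv\ba_2$. Add to $\sigma\setminus\tau$ a nullary symbol that
is true only in $\A_1$, so that the type of a tuple determines its
structure. By Lemma~\ref{lem:bisim}(c), the relation $\equiv$ on the
elements of both structures satisfies~(F). A \emph{class} is an
equivalence class of this relation.

The \emph{mosaic} of an element $a$ is
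$\mu(a)=\{\tp(a')\mid a'\equiv a\}$, and its \emph{kind} is
$(\tp(a),\mu(a))$. An element is a \emph{king} if it is the only one
of its kind, and a \emph{pawn} otherwise. It is \emph{royal} if its
class contains a king. We have:
\begin{itemize}
\item[(K)] if $a$ is royal and $\mu(a')=\mu(a)$, then $a'\equiv a$.
\end{itemize}
Indeed, the class of $a'$ contains an element of the same kind as a
king in the class of $a$, and this element must be that king.

\medskip\noindent\textbf{Selecting elements.}
Let $S_0$ consist of the entries of $\ba_1$, of $\ba_2$, and of one
pair $(a,b)$ for each value taken by $(\tp(a,b),\mu(a),\mu(b))$. Then,
for all classes $C,D$ that meet $S_0$ and each type of a pair in
$C\times D$, add the entries of one such pair. The resulting set $S$
meets the same classes as $S_0$. Therefore:
\begin{itemize}
\item[(S)] for every pair $(c,d)$, some pair $(a,b)$ in $S$ has the
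same type, $\mu(a)=\mu(c)$, and $\mu(b)=\mu(d)$. If the classes of $c$
and $d$ meet $S$, we can moreover have $a\equiv c$ and $b\equiv d$.
\end{itemize}
Whatever the arities, there are at most exponentially many types of
elements. The number of mosaics and the number $k$ of types of pairs
are at most doubly exponential, and hence so is $|S|$.

\medskip\noindent\textbf{Admissible links.}
For a pair $(a,b)$ in $S$, let $\Lambda(a,b)$ consist of $\tp(a,b)$
and, if $a$ and $b$ are both pawns, of the types of all pairs $(c,d)$
with $c\neq d$ such that
\begin{itemize}
\item $c$ has the kind of $a$ and $d$ has the kind of $b$, and
\item if $a$ or $b$ is royal, then $c\equiv a$ and $d\equiv b$.
\end{itemize}
Swapping the two variables turns $\Lambda(a,b)$ into $\Lambda(b,a)$.

\begin{lemma}\label{lem:links}
Let $a\in S$.
\begin{enumerate}
\item[(a)] For every pair $(a,d)$, there is a $b\in S$ with
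$\tp(a,d)\in\Lambda(a,b)$. If the class of $d$ meets $S$, we can have
$b\equiv d$.
\item[(b)] If $t\in\Lambda(a,b)$ and $a\equiv a'\in S$, then there are
$b'\in S$ and $t'\in\Lambda(a',b')$ such that $b'\equiv b$ and $t,t'$
contain the same $\tau$-type.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d=a$, take $b=a$. Otherwise, let $(c,b)$ be the pair that (S)
provides for $(a,d)$. If $a$ is a king, then $c=a$, and if $d$ is a
king, then $b=d$. In both cases $\tp(a,d)=\tp(a,b)$. So assume that
$a$ and $d$, and hence $b$, are pawns. If $a$ is royal, then
$c\equiv a$ by (K), and the pair $(c,b)$ puts $\tp(a,d)$ into
$\Lambda(a,b)$. If $a$ is not royal, then the pair $(a,d)$ does so,
since (K) gives $d\equiv b$ when $b$ is royal.

(b) Suppose first that $t=\tp(c,d)$ with $c\equiv a$ and $d\equiv b$.
By (F), some pair $(a',d')$ with $d'\equiv b$ has the $\tau$-type of
$(c,d)$. Apply (a) to this pair.

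Otherwise, neither $a$ nor $b$ is royal, and $t=\tp(c,d)$ for distinct
$c,d$ of the same kinds as $a,b$. Since $\tp(a')\in\mu(a)=\mu(c)$,
some $c'\equiv c$ has the type of $a'$. By (F), some pair $(c',d')$
with $d'\equiv d$ has the $\tau$-type of $(c,d)$; in particular,
$c'\neq d'$. Since $\tp(d')\in\mu(d)=\mu(b)$, some $b'\equiv b$ has
the type of $d'$. By (S) for the pair $(b',b')$, we can take
$b'\in S$. Now $a',b'$ have the same kinds as $c',d'$. They are not
royal, and so they are pawns. Thus $\tp(c',d')\in\Lambda(a',b')$.
\end{proof}

\noindent\textbf{The small models.}
The structure $\B_i$ consists of copies of the elements of $S$ that
lie in $\A_i$. A king has one copy, and a pawn $a$ has copies $a^m$
for $m\in\ZZ_{2k+1}$. Every copy has the type of its original. We
assign types to pairs of distinct copies so that, for every pair
$(a,b)$ in $S$ and every copy $p$ of $a$,
\begin{equation}\label{eq:links}
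\{\tp(p,q)\mid q\text{ is a copy of }b\}=\Lambda(a,b).
\end{equation}
It suffices to treat one of $(a,b)$ and $(b,a)$. If $a$ or $b$ is a
king, there is only one type to choose. If $a,b$ are distinct pawns,
list $\Lambda(a,b)$ with repetitions as $t_0,\dots,t_{2k}$ and give
$(a^m,b^j)$ the type $t_{m+j}$, with indices modulo $2k+1$. If $a=b$
is a pawn, then $\Lambda(a,a)$ contains a type of two distinct
elements, because $a$ has another element of its kind, which by (K) is
equivalent to $a$ if $a$ is royal. List the types of distinct elements
in $\Lambda(a,a)$ with repetitions as $t_1,\dots,t_k$ and give
$(a^m,a^{m+j})$ the type $t_j$, for $1\leq j\leq k$. Each set of two
distinct copies is treated exactly once, and \eqref{eq:links} holds.

Every type of a pair in $\B_i$ is realized in $\A_i$, so $\B_i$
satisfies $(\forall_\eta)$. By Lemma~\ref{lem:links}(a) and
\eqref{eq:links}, for every copy $p$ of $a$ and every pair $(a,d)$,
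some pair $(p,q)$ has the type of $(a,d)$. So $\B_i$ also satisfies
$(\exists_\eta)$. Relate two copies if their originals are equivalent.
This relation satisfies (F) by Lemma~\ref{lem:links}(b) and
\eqref{eq:links}. Finally, since $\tp(a,b)\in\Lambda(a,b)$, some copy
$\bb_i$ of the pair $\ba_i$ has the same type as $\ba_i$. This proves
Theorem~\ref{thm:small}.

\subsection{Lower Bound}

We return to the notation of Section~\ref{sec:lower}, with $\ell=n$.
We keep the core and replace \eqref{ax:tri} and \eqref{ax:det}. The
triangle is now closed by making $A$ unique. The symbol $Z$ is now
free to guess $W$, provided that elements which disagree on $Z$ have
different values of $\val_V$. To enforce this, each such pair names a
position at which the two values differ.

Take binary symbols $H$ and $D_i$ ($i<n$), and let $\dif(x,y)$ be the
number with bits $D_i(x,y)$. Add to $\varphi_0$ the universal closures
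of
\begin{align}
A(x)\wedge A(y)&\rightarrow x=y,\label{ax:one}\\
Z(x)\wedge\neg Z(y)&\rightarrow
 \big(\ptr(x)=\dif(x,y)\rightarrow(\bit_V(x)\leftrightarrow H(x,y))\big)\notag\\
&\quad\ \wedge
 \big(\ptr(y)=\dif(x,y)\rightarrow(\bit_V(y)\leftrightarrow\neg H(x,y))\big).
 \label{ax:guess}
\end{align}
Then replace each unary symbol $P_i$ by the formula
$\langle P_i'\rangle A$, where $P'_i$ is a new binary symbol. The
result is an \FOt-sentence $\widehat\varphi$ of polynomial size. Put
$\widehat\tau=\sig(\widehat\varphi)\setminus\{A\}$. By
Lemma~\ref{lem:ca}, the next lemma completes the proof of
Theorem~\ref{thm:main}.

\begin{lemma}
$\Cc$ accepts some $W$ iff $\widehat\varphi\wedge A(x)$ and
$\widehat\varphi\wedge\neg A(x)$ are jointly
$\FOt(\widehat\tau)$-consistent.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\Cc$ accept $W$. We expand $\B_W$, which
satisfies $\varphi_0$ and \eqref{ax:one}. If base points $g,g'$
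satisfy $Z(g)$ and $\neg Z(g')$, then $\val_V(g)\neq\val_V(g')$. Fix a
position $j$ at which these numbers differ. For all $x$ over $g$ and
$y$ over $g'$, let $\dif(x,y)=j$ and let $H(x,y)$ be bit $j$ of
$\val_V(g)$. On all other pairs, $H$ and the $D_i$ are false. Then
\eqref{ax:guess} holds.

Let the $P_i'(x,y)$ be the bits of $\ptr(x)-\ptr(y)$ modulo $N$ if $y$
lies over $o$, and false otherwise. The only element of $A$ lies over
$o$ and has pointer $0$. So $\langle P'_i\rangle A$ defines $P_i$, and
we have a model of $\widehat\varphi$.

By Lemma~\ref{lem:bisim}(b), we have $(o,\infty)\equiv(o,0)$ once we
show that lying over the same point satisfies (F) for $\widehat\tau$.
The atoms $H$ and $D_i$ depend only on base points, so we can ignore
them. Let $x,x'$ lie over the same point and let $y$ lie over $g$. If
$y$ is equal or adjacent to $x$, take $y'$ from $(**)$. All $P'_i$ are
false on equal or adjacent elements, because no edge at an element
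over $o$ leaves its layer. Otherwise, choose $y'$ over $g$, neither
equal nor adjacent to $x'$, with
$\ptr(x')-\ptr(y')=\ptr(x)-\ptr(y)$ modulo $N$. This is possible
because every pointer occurs infinitely often over $g$. In both cases,
$(x,y)$ and $(x',y')$ have the same $\widehat\tau$-type.

\smallskip
$(\Leftarrow)$ Let $\A_1,\A_2$ be $\omega$-saturated models of
$\widehat\varphi$ with $\A_1\models A(a)$, $\A_2\models\neg A(b)$, and
$a\equiv b$. Interpreting $P_i$ as $\langle P_i'\rangle A$ makes them
models of $\varphi_0$, and $\equiv$ is stable by
Lemma~\ref{lem:bisim}(c). Assumption (a) of Lemma~\ref{lem:sound}
follows from \eqref{ax:AX}, \eqref{ax:walk}, and \eqref{ax:one}.

For assumption (b), let $x,y$ be covered elements of $\A_2$ with
$Z(x)$ and $\neg Z(y)$, and put $j=\dif(x,y)$. Choose $x'\equiv x$
with pointer $j$ and, by Lemma~\ref{lem:bisim}(c), some $y'$ with
$x'y'\equiv xy$. By \eqref{ax:guess} at $(x',y')$, bit $j$ of
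$\val_V(x)=\val_V(x')$ is $1$ iff $H(x,y)$ holds. Starting instead
from an element with pointer $j$ that is equivalent to $y$, we find
that bit $j$ of $\val_V(y)$ is $1$ iff $H(x,y)$ fails. So
$\val_V(x)\neq\val_V(y)$. Hence (b) holds for
\[
W=\{\val_V(x)\mid x\text{ is a covered element of $\A_2$ with }Z(x)\},
\]
and $\Cc$ accepts $W$.
\end{proof}

\section{Conclusion}

We have reproved the complexity bounds of Jung and Wolter for GF and
\FOt{} and confirmed their conjecture that the \FOt{} problems are
\cls{coN2ExpTime}-complete. Our \FOt{} reduction uses equality, in
\eqref{ax:one} only. It therefore does not close the corresponding
gaps for equality-free \FOt{} and for one-variable first-order
S5~\cite{KWZ}. Our algorithms also rely on compactness through
Lemma~\ref{lem:joint}, so the proofs give no explicit bound on the
size of interpolants or definitions.

\end{document}
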